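\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Proposition}[Lemma]{Proposition}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}

\numberwithin{equation}{section}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Arr}{\mathcal A}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\CC}{\mathcal C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\tmix}{t_{\mathrm{mix}}}
\newcommand{\KL}[2]{D(#1\,\|\,#2)}

\begin{document}

\title[Cutoff for Hyperplane Walks]{The Cutoff Phenomenon for Random Walks
on Hyperplane Arrangements and Left Regular Bands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A probability measure on the faces of a hyperplane arrangement drives a
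random walk on the chambers. This article bounds the total variation mixing
window of every such walk, and of every random walk on a finite left
regular band, for arbitrary weights and an arbitrary starting chamber. The
window is at most of the order of the time needed to absorb a single step,
and this time is computed from the eigenvalues by M\"obius inversion in the
intersection lattice. It follows that cutoff can fail only through steps
whose absorption takes a positive fraction of the mixing time. For
hyperplane walks in which each step lies off a bounded number of
hyperplanes, cutoff is shown to be equivalent to the product condition of
Peres, and to an explicit condition on the eigenvalues. Without that bound,
the eigenvalues need not determine whether cutoff occurs. Applications
include complete cutoff criteria for edge flipping and for a walk on acyclic
orientations, both on arbitrary graphs.
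\end{abstract}

\maketitle

\small
\tableofcontents
\normalsize

\section{Introduction}

Fix a finite set $\Arr$ of linear hyperplanes in a real vector space. The
faces of $\Arr$ form a semigroup $\FF$, in which the chambers form an
ideal. A probability measure $w$ on $\FF$ defines a Markov chain on the
chambers: choose a face $x$ according to $w$ and move from $c$ to $xc$.
These \emph{hyperplane walks} were introduced by Bidigare, Hanlon and
Rockmore \cite{BHR1999}, developed by Brown and Diaconis
\cite{BrownDiaconis1998}, and extended by Brown \cite{Brown2000} to the
semigroups called \emph{left regular bands}. They are one of the main
reasons for studying the semigroup algebra of $\FF$. Their eigenvalues can
be read from the intersection lattice $\LL$, and Saliola \cite{Saliola2009}
proved that $\LL$ determines the entire algebra.

The eigenvalues give an upper bound on the total variation distance $d(t)$
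from stationarity after $t$ steps. In the classical examples much more is
true: $d(t)$ stays near $1$ and then falls abruptly to $0$. This is the
\emph{cutoff phenomenon}, and hyperplane walks were among the classes of
chains put forward at the workshop \cite{AIM} devoted to it. Total variation
cutoff has been proved one family at a time: for top to random shuffles
\cite{AldousDiaconis1986, DFP1992}, biased versions of them
\cite{Jonasson2006}, riffle shuffles \cite{BayerDiaconis1992, Sellke2022,
SSW2025}, product chains \cite{BLY2006}, and edge flipping on the complete
graph \cite{DIO2023}.

The general results known to us are of two kinds. The first concerns the
time at which the product of the steps becomes a chamber. Aldous
\cite{Aldous1991} determined when such covering times are concentrated, and
Nestoridi \cite{Nestoridi2019} used this time to prove cutoff in separation
distance for a class of hyperplane walks. Its concentration does not imply
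cutoff in total variation (Proposition \ref{same eigenvalues}). The second
kind consists of criteria for abstract chains, such as those of
\cite{BHP2017} and \cite{Salez2024}. These two assume that the chain is
reversible or that each move can be undone. A hyperplane walk usually has
neither property, and its stationary distribution is seldom tractable.

This article proves a cutoff theorem that needs no symmetry, no
reversibility and no knowledge of the stationary distribution. Let $Y_s$ be
the product of $s$ independent steps. Say that $Y_s$ \emph{absorbs} $x$ if
$Y_sx=Y_s$, and let $\delta_s$ be the largest probability, over the possible
steps $x$, that $Y_s$ fails to absorb $x$. The main result is that every
random walk on every finite left regular band satisfies
\begin{equation}\label{main inequality}
 d(t+s)^2 \leq 8\,\delta_s \log\frac{1}{1-d(t)}
 \qquad\text{for all } s,t\geq 0,
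\end{equation}
from each starting chamber. The number $\delta_s$ is computed in $\LL$ from
the eigenvalues. Thus the passage from $d\approx1$ to $d\approx0$ takes no
longer, up to a constant, than the absorption of one step.

Three consequences may be singled out. First, a sequence of walks whose
mixing times tend to infinity has cutoff unless, at a rate comparable to
the inverse of the mixing time, it takes steps whose absorption needs a
positive fraction of the mixing time (Theorem \ref{obstruction}). Second,
the walk driven by the uniform measure on any $m$ elements of any left
regular band has a window of order at most $m$ (Corollary \ref{uniform
weights}). Third, if each step of a hyperplane walk lies off a bounded
number of hyperplanes, then cutoff occurs if and only if the spectral gap
times the mixing time tends to infinity, and this can be decided from the
eigenvalues (Theorem \ref{bounded range}). This \emph{product condition}
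was proposed by Peres as a criterion for cutoff. Examples of Aldous and Pak
show that it is not sufficient for general chains \cite[Chapter
18]{LevinPeres2017}.

The proof rests on the fact that $x\mapsto yx$ is a homomorphism of a left
regular band. This reduces the contraction of relative entropy along the
whole trajectory of the walk to a statement about one step. The reduction
uses the standard tensorization argument for strong data processing
inequalities (see \cite{Raginsky2016}). The idea of bounding a window by
contracting a divergence against a reference measure that evolves with the
chain is also used by Pedrotti and Salez \cite{PedrottiSalez2026}, through a
Poincar\'e inequality. The contribution here is a contraction estimate valid
for all left regular bands, and its expression in terms of $\LL$.

The results have two limitations. They do not locate the cutoff. And for
steps that lie off many hyperplanes the criteria are sufficient but not
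necessary; in particular they do not cover the ordinary riffle shuffle.

Sections \ref{section: bands} and \ref{section: walks} review left regular
bands and their random walks. Section \ref{section: entropy} proves the
contraction of entropy, and Section \ref{section: window} converts it into a
bound on the window. Section \ref{section: absorption} brings in the lattice
and proves \eqref{main inequality}. Section \ref{section: hyperplane walks}
characterizes cutoff for hyperplane walks of bounded range, and Section
\ref{section: examples} treats four families of examples.

\section{Left Regular Bands}
\label{section: bands}

This section fixes notation. Proofs of the facts quoted can be found in
\cite{Brown2000}.

\subsection{The Support Lattice}

Here a \emph{left regular band} is a finite semigroup $S$ with identity in
which $x^2=x$ and $xyx=xy$ for all $x,y$. There are a lattice $\LL$ and a
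surjection $\supp:S\to\LL$ such that
\begin{gather*}
 \supp(xy)=\supp(x)\vee\supp(y),\\
 yx=y \iff \supp(x)\leq\supp(y).
\end{gather*}
Write $\hat1$ for the top of $\LL$ and $\mu$ for its M\"obius function. The
elements of support $\hat1$ are the \emph{chambers}. They form an ideal
$\CC$, and $cx=c$ for all $c\in\CC$ and $x\in S$.

\begin{Lemma}\label{homomorphism}
If $m\geq1$ and $y,x_1,\ldots,x_m\in S$, then
$$yx_1\cdots x_m=(yx_1)\cdots(yx_m).$$
\end{Lemma}
\begin{proof}
We have $(yx)(yx')=(yxy)x'=yxx'$. Induct on $m$.
\end{proof}

\subsection{The Faces of an Arrangement}

Let $\Arr$ be a nonempty finite set of linear hyperplanes. A face $x$ is
determined by its signs $\sigma_H(x)\in\{+1,-1,0\}$ for $H\in\Arr$, where
$\sigma_H(x)=0$ means $x\subset H$. The sign $\sigma_H(xy)$ equals
$\sigma_H(x)$ if this is nonzero and $\sigma_H(y)$ otherwise. The faces form
a left regular band $\FF$, and $\LL$ is the intersection lattice ordered by
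inclusion. Each chamber $c$ has an opposite chamber $-c$. Note that
\begin{equation}\label{not absorbed}
 yx\neq y \iff \text{some } H\in\Arr \text{ contains } y
 \text{ but not } x.
\end{equation}
Given $y$, the product $yx$ records the signs of $x$ on the hyperplanes that
contain $y$, and nothing else about $x$.

The \emph{Boolean arrangement} consists of the coordinate hyperplanes in
$\mathbb R^N$. Its faces are all the sign vectors. The \emph{graphic
arrangement} of a graph has a hyperplane $z_u=z_v$ for each edge $uv$, and
its chambers are the acyclic orientations. The complete graph gives the
\emph{braid arrangement}, whose faces are the ordered set partitions.

\section{Random Walks and Cutoff}
\label{section: walks}

\subsection{The Walk}

Let $w$ be a probability measure on $S$. An element $x$ with $w(x)>0$ is a
\emph{step}. We always assume that the join of the supports of the steps is
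$\hat1$. Let $P$ be the transition matrix of the walk $c\mapsto xc$ on
$\CC$, let $x_1,x_2,\ldots$ be independent with law $w$, and put
$Y_t=x_1\cdots x_t$. Then $P^t(c,\cdot)$ is the law of $Y_tc$.

Almost surely $Y_t$ is eventually a chamber, and from then on it is
constant. The law $\pi$ of this chamber is the unique stationary
distribution. With $\|\cdot\|$ denoting total variation distance, put
$$
 d_c(t)=\|P^t(c,\cdot)-\pi\|,\qquad d(t)=\max_{c\in\CC}d_c(t).
$$
These are nonincreasing in $t$, and $d(t)\leq\Prob(Y_t\notin\CC)$.

For $X\in\LL$ let $\lambda_X=w\{x:\supp(x)\leq X\}$, so that
\begin{equation}\label{powers}
 \Prob(\supp(Y_t)\leq X)=\lambda_X^t.
\end{equation}
Every eigenvalue of $P$ is one of the $\lambda_X$, and for a hyperplane walk
all the $\lambda_X$ occur \cite{BHR1999, BrownDiaconis1998, Brown2000}. We
refer to the family $(\lambda_X)_{X\in\LL}$ as \emph{the eigenvalues}.

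\subsection{Cutoff}

The \emph{mixing time} is $\tmix=\min\{t:d(t)\leq 1/4\}$. It satisfies
$d(j\,\tmix)\leq2^{-j}$ for $j\geq1$ \cite[\S4.5]{LevinPeres2017}.

Statements about limits refer to a sequence of walks, whose index is
suppressed. The sequence has \emph{cutoff} if $\tmix\to\infty$ and, for each
fixed $\epsilon\in(0,1)$,
$$
 d((1-\epsilon)\tmix)\to1 \qquad\text{and}\qquad d((1+\epsilon)\tmix)\to0.
$$
It has cutoff \emph{with window $b$} if also $b=o(\tmix)$ and
$d(\tmix-jb)\to1$, $d(\tmix+jb)\to0$ whenever $j\to\infty$. Times are
rounded down to integers, and $d(t)=1$ for $t<0$.

\subsection{Relative Entropy}

For probability measures on a finite set, write $\nu\ll\alpha$ if $\nu$
vanishes wherever $\alpha$ does. In that case
$$\KL{\nu}{\alpha}=\sum_z\nu(z)\log\frac{\nu(z)}{\alpha(z)}.$$
The image of $\nu$ under a map $K$ is written $K\nu$. In particular, $y\nu$
is the image of $\nu$ under left multiplication by $y\in S$.

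We use the chain rule for $D$, its joint convexity, the data processing
inequality $\KL{K\nu}{K\alpha}\leq\KL{\nu}{\alpha}$, and Pinsker's
inequality $2\|\nu-\alpha\|^2\leq\KL{\nu}{\alpha}$; see \cite[Chapter
4]{BLM2013}. If $\nu\ll K\alpha$ has density $f$, then the measure
$\tilde\nu$ with density $f\circ K$ with respect to $\alpha$ satisfies
$$
 K\tilde\nu=\nu\qquad\text{and}\qquad
 \KL{\tilde\nu}{\alpha}=\KL{\nu}{K\alpha}.
$$
We call $\tilde\nu$ the \emph{lift} of $\nu$.

\section{Contraction of Entropy}
\label{section: entropy}

This section shows that $P^s$ contracts relative entropy, with respect to
any distribution the walk passes through, at least as strongly as it
contracts information about a single step.

\subsection{The Retention of a Step}

\begin{Definition}
Let $u$ be a probability measure on $S$. The \emph{retention} $\eta_s(u)$ is
the least $\eta\geq0$ such that
$$
 \E\,\KL{Y_s\nu}{Y_su}\leq\eta\,\KL{\nu}{u}\qquad\text{for all }\nu\ll u.
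$$
The expectation is over $Y_s$, whose factors have law $w$. Write
$\eta_s=\eta_s(w)$.
\end{Definition}

The data processing inequality gives $\eta_s(u)\leq1$. Measures $u\neq w$
will be needed only in the proof of Theorem \ref{obstruction}.

\subsection{Tensorization}

The next lemma is a form of a standard argument. What matters for us is that
the maps $K_i$ need not be independent. In the main application they are all
equal.

\begin{Lemma}\label{tensorization}
Let $u_1,\ldots,u_m$ be probability measures on finite sets, and let
$(K_1,\ldots,K_m)$ be a random tuple of maps on these sets, taking finitely
many values. Suppose that
$$\E\,\KL{K_i\nu}{K_iu_i}\leq\eta\,\KL{\nu}{u_i}$$
for each $i$ and each $\nu\ll u_i$. Put $K=K_1\times\cdots\times K_m$ and
$U=u_1\otimes\cdots\otimes u_m$. Then
$\E\,\KL{K\nu}{KU}\leq\eta\,\KL{\nu}{U}$ for all $\nu\ll U$.
\end{Lemma}
\begin{proof}
Let $(\xi_1,\ldots,\xi_m)$ have law $\nu$ and be independent of $K$. Let
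$\nu_i$ be the conditional law of $\xi_i$ given $\xi_1,\ldots,\xi_{i-1}$.
Fix a value of $K$. The conditional law of $K_i\xi_i$ given
$K_1\xi_1,\ldots,K_{i-1}\xi_{i-1}$ is a conditional expectation of
$K_i\nu_i$. Since $KU$ is a product measure, the chain rule and convexity
give
$$
 \KL{K\nu}{KU}\leq\sum_{i=1}^m\E_\xi\,\KL{K_i\nu_i}{K_iu_i}.
$$
The measures $\nu_i$ do not depend on $K$. Averaging over $K$ therefore
bounds the right side by $\eta\sum_i\E_\xi\,\KL{\nu_i}{u_i}$. By the chain
rule this equals $\eta\,\KL{\nu}{U}$.
\end{proof}

\subsection{Contraction along a Trajectory}

Say that a probability measure on $\CC$ is \emph{generated by $u$} if it is
the law of $z_1\cdots z_mc$ for some $m\geq0$ and some fixed chamber $c$,
where the $z_i$ are independent with law $u$. Each $P^t(c,\cdot)$ is
generated by $w$.

\begin{Theorem}\label{contraction}
If $\alpha$ is generated by $u$ and $\nu\ll\alpha$, then
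$$\KL{\nu P^s}{\alpha P^s}\leq\eta_s(u)\,\KL{\nu}{\alpha}.$$
Moreover, $\KL{\nu P^s}{\pi}\leq\eta_s\,\KL{\nu}{\pi}$ for all $\nu\ll\pi$.
\end{Theorem}
\begin{proof}
If $m=0$, then $\nu=\alpha$ and there is nothing to prove. Otherwise
$\alpha$ is the image of $U=u^{\otimes m}$ under the map
$(z_1,\ldots,z_m)\mapsto z_1\cdots z_mc$. Let $\tilde\nu$ be the lift of
$\nu$ to $S^m$.

For $y\in S$, let $K^y:S^m\to S^m$ multiply every coordinate on the left by
$y$. By Lemma \ref{homomorphism}, the measures $y\nu$ and $y\alpha$ are the
images of $K^y\tilde\nu$ and $K^yU$ under the same map
$(z_1,\ldots,z_m)\mapsto z_1\cdots z_mc$. Also $\nu P^s=\E[Y_s\nu]$ and
$\alpha P^s=\E[Y_s\alpha]$. Convexity, data processing and Lemma
\ref{tensorization} give, in turn,
\begin{align*}
 \KL{\nu P^s}{\alpha P^s}
 &\leq\E\,\KL{Y_s\nu}{Y_s\alpha}\\
 &\leq\E\,\KL{K^{Y_s}\tilde\nu}{K^{Y_s}U}
 \leq\eta_s(u)\,\KL{\tilde\nu}{U}.
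\end{align*}
Since $\KL{\tilde\nu}{U}=\KL{\nu}{\alpha}$, this is the first assertion.

For the second, take $\alpha=P^m(c,\cdot)$ and let $m\to\infty$. Both
$\alpha$ and $\alpha P^s$ tend to $\pi$. As $\nu\ll\pi$ and $\nu
P^s\ll\pi$, the two relative entropies converge.
\end{proof}

\section{The Mixing Window}
\label{section: window}

Relative entropy may still be very large when the total variation distance
has begun to fall. Theorem \ref{contraction} avoids this difficulty because
it applies with two different reference measures, and their common part is
close in entropy to both.

\begin{Proposition}\label{two laws}
If $\alpha$ and $\beta$ are generated by $u$ and $\|\alpha-\beta\|<1$, then
$$
 \|\alpha P^s-\beta P^s\|^2\leq2\,\eta_s(u)\log\frac1{1-\|\alpha-\beta\|}.
$$
\end{Proposition}
\begin{proof}
Put $\kappa=1-\|\alpha-\beta\|=\sum_c\min(\alpha(c),\beta(c))$, and let
$\nu=\min(\alpha,\beta)/\kappa$. This is a probability measure with
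$\nu\leq\alpha/\kappa$, so $\KL{\nu}{\alpha}\leq\log(1/\kappa)$. By Theorem
\ref{contraction} and Pinsker's inequality,
$$
 \|\nu P^s-\alpha P^s\|\leq\sqrt{\tfrac12\,\eta_s(u)\log(1/\kappa)}.
$$
The same holds for $\beta$. Apply the triangle inequality.
\end{proof}

\begin{Theorem}\label{window inequality}
For every walk on a left regular band, every chamber $c$ and all $s,t\geq0$
with $d_c(t)<1$,
$$
 d_c(t+s)^2\leq2\,\eta_s\log\frac1{1-d_c(t)}.
$$
The same statement holds with $d$ in place of $d_c$.
\end{Theorem}
\begin{proof}
Apply Proposition \ref{two laws} to $\alpha=P^t(c,\cdot)$ and
$\beta=P^m(c,\cdot)$, and let $m\to\infty$. For the last sentence, choose
$c$ with $d_c(t+s)=d(t+s)$ and use $d_c(t)\leq d(t)$.
\end{proof}

\begin{Corollary}\label{retention criterion}
Suppose that $\tmix\to\infty$ and that
$\eta_{\lfloor\epsilon\tmix\rfloor}\to0$ for each $\epsilon>0$. Then the
walks have cutoff.
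\end{Corollary}
\begin{proof}
Let $s=\lfloor\epsilon\tmix\rfloor$ with $\epsilon<1$. Taking $t=\tmix$ in
the theorem gives $d(\tmix+s)\to0$. Taking $t=\tmix-1-s$, for which
$d(t+s)>1/4$, gives $d(t)\to1$.
\end{proof}

\section{Absorption}
\label{section: absorption}

This section bounds the retention by a quantity that depends only on the
lattice and the eigenvalues.

\subsection{The Absorption Time}

For $x\in S$ put
$$
 a_s(x)=\Prob(Y_sx\neq Y_s),\qquad \delta_s=\max_{w(x)>0}a_s(x).
$$
The \emph{absorption time} is $\tau=\min\{s\geq1:\delta_s\leq1/e\}$. It is
finite, since a chamber absorbs everything. M\"obius inversion of
\eqref{powers} gives
$$
 a_s(x)=\sum_{Z\not\geq\supp(x)}\ \sum_{X\leq Z}\mu(X,Z)\,\lambda_X^s.
$$
The eigenvalues also determine the supports of the steps, again by M\"obius
inversion. So they determine $\delta_s$ and $\tau$.

A product absorbs $x$ as soon as one of its factors does. Hence
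$a_{s+s'}(x)\leq a_s(x)a_{s'}(x)$, and
\begin{equation}\label{geometric decay}
 \delta_{m\tau}\leq e^{-m}\qquad(m\geq0).
\end{equation}

\begin{Proposition}\label{absorption bounds retention}
If $a_s(x)\leq\delta$ whenever $u(x)>0$, then $\eta_s(u)\leq4\delta$. In
particular, $\eta_s\leq4\delta_s$.
\end{Proposition}
\begin{proof}
Let $\phi(r)=r\log r-r+1$. This function is convex and
$0\leq\phi(r)\leq(r-1)^2$. Let $\nu\ll u$ have density $f$, and write
$$D=\KL{\nu}{u}=\sum_xu(x)\phi(f(x)).$$

Fix $y\in S$, and put $R=\{x:yx\neq y\}$, $p=u(R)$ and $q=\nu(R)$. Left
multiplication by $y$ factors through the map that collapses the complement
of $R$ to a point. Data processing, used twice, gives
$\KL{y\nu}{yu}\leq A+B\leq D$, where
$$
 A=\sum_{x\in R}u(x)\phi(f(x)),\qquad
 B=(1-p)\,\phi\Big(\frac{1-q}{1-p}\Big),
$$
and $B=0$ if $p=1$.

We claim that $A\geq(q-p)^2/2$. This is clear if $p=0$. Otherwise
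$A\geq p\,\phi(q/p)$ by convexity. As a function of $q\in(0,1]$, the latter
has second derivative $1/q\geq1$, and it vanishes together with its
derivative at $q=p$. The claim follows.

Therefore $(1-p)B\leq(q-p)^2\leq2A$. Adding $pB\leq pD$ gives $B\leq2A+pD$,
and so
$$\KL{y\nu}{yu}\leq3A+pD.$$
Now take $y=Y_s$. Each $x$ lies in $R$ with probability $a_s(x)$, so
$\E A\leq\delta D$ and $\E p\leq\delta$.
\end{proof}

\subsection{The Window is at Most the Absorption Time}

\begin{Theorem}\label{main theorem}
Every walk on a left regular band satisfies \eqref{main inequality} whenever
$d(t)<1$. Consequently, for each integer $m\geq0$,
\begin{align*}
 d(t)&\leq2e^{-m/2} &&\text{if } t\geq\tmix+m\tau,\\
 d(t)&\geq1-\exp(-e^m/128) &&\text{if } t<\tmix-m\tau.
\end{align*}
All of this also holds for each starting chamber $c$, with $d_c$ in place of
$d$ and $\min\{t:d_c(t)\leq1/4\}$ in place of $\tmix$. If
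$\tmix/\tau\to\infty$, then the walks have cutoff with window $\tau$.
\end{Theorem}
\begin{proof}
Inequality \eqref{main inequality}, for $d$ and for $d_c$, follows from
Theorem \ref{window inequality} and Proposition \ref{absorption bounds
retention}. Use it with $s=m\tau$ and \eqref{geometric decay}. At $t=\tmix$
it gives $d(\tmix+m\tau)^2\leq8e^{-m}\log(4/3)\leq4e^{-m}$. If
$0\leq t<\tmix-m\tau$ and $d(t)<1$, then $d(t+m\tau)>1/4$, so
$$\frac1{16}\leq8e^{-m}\log\frac1{1-d(t)}.$$
The argument for $d_c$ is identical.
\end{proof}

\begin{Corollary}\label{uniform weights}
If every step has weight at least $1/m$, where $m$ is an integer, then
$\tau\leq m$. Such walks have cutoff with window $m$ whenever
$\tmix/m\to\infty$.
\end{Corollary}
\begin{proof}
Each step absorbs itself, so $a_s(x)\leq(1-w(x))^s\leq e^{-s/m}$.
\end{proof}

\begin{Remark}
Inequality \eqref{main inequality} also holds for the walk run in continuous
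time, with $Y_s$ the product of the steps taken by time $s$. To see this,
apply it to the walk that uses the identity of $S$ with probability $1-1/M$
and a step from $w$ otherwise. Multiply times by $M$ and let $M\to\infty$.
\end{Remark}

\subsection{The Obstruction to Cutoff}

The maximum in the definition of $\delta_s$ is sensitive to steps that are
too rare ever to be taken before the walk mixes. These can be ignored. Call
$x$ \emph{$\epsilon$-slow} if
$$a_{\lfloor\epsilon\tmix\rfloor}(x)>\epsilon.$$

\begin{Theorem}\label{obstruction}
Suppose that $\tmix\to\infty$ and that the walks do not have cutoff. Then
there is an $\epsilon>0$ such that, along a subsequence, the
$\epsilon$-slow steps have total weight at least $\epsilon/\tmix$.
\end{Theorem}
\begin{proof}
Let $B_\epsilon$ be the set of $\epsilon$-slow elements. It grows as
$\epsilon$ decreases. So if the conclusion fails, then
$\tmix\,w(B_\epsilon)\to0$ for each fixed $\epsilon>0$. Let $\epsilon$ tend
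to $0$ along the sequence, so slowly that
$\tmix\,w(B_\epsilon)/\epsilon\to0$. Put
$$s=\lfloor\epsilon\tmix\rfloor,\qquad m=\lfloor\tmix/\epsilon\rfloor.$$
Then $m\,w(B_\epsilon)\to0$ and $d(m)\to0$.

Obtain $u$ from $w$ by moving the weight of $B_\epsilon$ to the identity of
$S$. By Proposition \ref{absorption bounds retention},
$\eta_s(u)\leq4\epsilon\to0$. Given $c\in\CC$ and $t\leq\tmix$, let $\alpha$
and $\beta$ be the laws obtained from $c$ by $t$ and by $m$ independent
steps of law $u$. Coupling the steps gives
$$
 \|\alpha-P^t(c,\cdot)\|\leq m\,w(B_\epsilon),\qquad
 \|\beta-\pi\|\leq m\,w(B_\epsilon)+d(m).
$$
Hence, uniformly in $c$ and $t$,
$$
 \|\alpha-\beta\|=d_c(t)+o(1),\qquad
 \|\alpha P^s-\beta P^s\|=d_c(t+s)+o(1).
$$
By Proposition \ref{two laws}, if $d_c(t)$ is bounded away from $1$, then
$d_c(t+s)\to0$. Taking $t=\tmix$ gives $d(\tmix+s)\to0$. Taking
$t=\tmix-1-s$ and a chamber $c$ with $d_c(\tmix-1)>1/4$ gives
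$d(\tmix-1-s)\to1$. Since $s=o(\tmix)$, the walks have cutoff. This is a
contradiction.
\end{proof}

Pak's counterexample to the sufficiency of the product condition adds to a
chain a jump to equilibrium, taken at a rate comparable to $1/\tmix$. The
theorem says that every failure of cutoff on a left regular band involves
steps that are, in the sense of absorption, comparably large and comparably
frequent.

\subsection{Sharpness of the Contraction}

Theorem \ref{contraction} and Proposition \ref{absorption bounds retention}
give
$$\KL{\nu P^s}{\pi}\leq4\delta_s\,\KL{\nu}{\pi}.$$
Up to the factor $4$, no better bound follows from the absorption
probabilities.

\begin{Proposition}
Given a walk on a left regular band, an integer $s$ with $\delta_s>0$, and
$\epsilon>0$, there is a walk on a Boolean arrangement with the same
sequence $\delta_0,\delta_1,\ldots$ and a measure $\nu\ll\pi$, $\nu\neq\pi$,
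such that
$$\KL{\nu P^s}{\pi}\geq(\delta_s-\epsilon)\,\KL{\nu}{\pi}.$$
\end{Proposition}
\begin{proof}
Index the coordinates by $\LL\setminus\{\hat1\}$, and put
$I(x)=\{X:\supp(x)\not\leq X\}$. Then $I(xy)=I(x)\cup I(y)$, and
$I(x)\subset I(y)$ if and only if $\supp(x)\leq\supp(y)$. To make a step of
the new walk, choose $x$ according to $w$. With probability $\theta$ set all
the coordinates in $I(x)$ to $-1$, and otherwise set them all to $+1$. The
absorption probabilities are unchanged. Let $P$ and $\pi$ now refer to this
walk.

Choose a step $x_0$ with $a_s(x_0)=\delta_s$, let $z$ be the face equal to
$-1$ on $I(x_0)$ and to $0$ elsewhere, and put $\nu=z\pi$. Stationarity
gives $\pi\geq\theta w(x_0)\nu$, so
$\KL{\nu}{\pi}\leq\log(1/(\theta w(x_0)))$. The event that some coordinate
is negative has probability at most $\theta|\LL|$ under $\pi$ and at least
$\delta_s$ under $\nu P^s$. Data processing gives, for $\theta<1/|\LL|$,
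$$\KL{\nu P^s}{\pi}\geq\delta_s\log\frac1{\theta|\LL|}-\log2.$$
Take $\theta$ sufficiently small.
\end{proof}

\section{Hyperplane Walks}
\label{section: hyperplane walks}

In this section $S=\FF$. For $H\in\Arr$, the eigenvalue $\lambda_H$ is the
probability that a step lies in $H$. Put
$$\gamma_H=1-\lambda_H,\qquad\gamma=\min_{H\in\Arr}\gamma_H.$$
Every element of $\LL$ other than $\hat1$ lies in a hyperplane, so $\gamma$
is the spectral gap. The \emph{range} $k$ of the walk is the largest number
of hyperplanes that fail to contain a given step. By \eqref{not absorbed}
and \eqref{powers},
\begin{equation}\label{range bound}
 \delta_s\leq k(1-\gamma)^s.
\end{equation}

\subsection{Bounds on the Mixing Time}

The first two bounds below are standard, and the upper one is in
\cite{BrownDiaconis1998}. The third uses a linear statistic in the manner of
Wilson \cite{Wilson2004}.

\begin{Lemma}\label{mixing bounds}
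For all $t\geq0$,
$$
 \tfrac12(1-\gamma)^t\leq d(t)\leq\sum_{H}\lambda_H^t
 \qquad\text{and}\qquad
 d(t)\geq1-\frac{64k}{\sum_H\lambda_H^{2t}},
$$
the last provided that the denominator is nonzero.
\end{Lemma}
\begin{proof}
The upper bound holds because $Y_t$ is a chamber unless it lies in a
hyperplane. Fix a chamber $c$. The signs $\sigma_H(Y_tc)$ and
$\sigma_H(Y_t(-c))$ are $\sigma_H(c)$ and $-\sigma_H(c)$ if $Y_t\subset H$,
and they agree otherwise. Thus
$\|P^t(c,\cdot)-P^t(-c,\cdot)\|\geq\lambda_H^t$, which gives the first lower
bound.

Put $\Lambda=\sum_H\lambda_H^{2t}$ and
$\Phi=\sum_H\lambda_H^t\sigma_H(c)\,\sigma_H$, a function on $\CC$. Its
means under $P^t(c,\cdot)$ and $P^t(-c,\cdot)$ differ by $2\Lambda$. So one
of them differs from its mean under $\pi$ by at least $\Lambda$.

Next consider $\Phi(x_1\cdots x_mc')$ for any $m$ and any chamber $c'$.
Replace $x_i$ by an independent copy $x_i'$. This can alter the sign on $H$
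only if $H$ contains $x_1,\ldots,x_{i-1}$ but does not contain both $x_i$
and $x_i'$. That event has probability at most
$2\gamma_H\lambda_H^{i-1}$, and it occurs for at most $2k$ hyperplanes at
once. The Efron--Stein inequality \cite[Theorem 3.1]{BLM2013} and the
Cauchy--Schwarz inequality bound the variance by
$$
 \frac12\sum_{i=1}^m 4\cdot2k\sum_H\lambda_H^{2t}\cdot2\gamma_H\lambda_H^{i-1}
 \leq8k\Lambda.
$$
Letting $m\to\infty$ gives the same bound under $\pi$. Chebyshev's
inequality, applied at the midpoint of the two means, gives
$d(t)\geq1-2\cdot8k\Lambda/(\Lambda/2)^2$.
\end{proof}

\begin{Corollary}\label{necessity}
If a sequence of hyperplane walks has cutoff, then
$\gamma\,\tmix\to\infty$.
\end{Corollary}
\begin{proof}
Suppose that $\gamma\,\tmix$ is bounded along a subsequence. Since
$\tmix\to\infty$, we have $\gamma\to0$ along it. Then
$d(2\tmix)\geq\frac12(1-\gamma)^{2\tmix}$ is bounded away from $0$.
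\end{proof}

\subsection{Walks of Bounded Range}

\begin{Theorem}\label{bounded range}
Consider any sequence of hyperplane walks, and put $b=\log(2k)/\gamma$. The
following conditions are equivalent.
\begin{enumerate}
\item $\tmix/b\to\infty$.
\item $\sum_H\lambda_H^{Cb}\to\infty$ for every constant $C>0$.
\end{enumerate}
They imply cutoff with window $b$. If the range is bounded, then they are
also necessary for cutoff. In that case cutoff is equivalent to the product
condition $\gamma\,\tmix\to\infty$, and $1/\gamma$ is a window.
\end{Theorem}
\begin{proof}
Suppose that $\sum_H\lambda_H^{Cb}\leq M$ along a subsequence. Then
$d(\lceil Cb\rceil+r)\leq Me^{-\gamma r}$ by Lemma \ref{mixing bounds}, so
$\tmix=O(b)$ along it. Thus (1) implies (2).

Since $\lambda_H^b\leq1/(2k)$, we have
$\sum_H\lambda_H^{2Cb}\geq2k\sum_H\lambda_H^{(2C+1)b}$. If (2) holds, then
the last bound of Lemma \ref{mixing bounds} gives $d(Cb)\to1$ for each $C$.
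Thus (2) implies (1).

By \eqref{range bound}, $\tau\leq\lceil(1+\log k)/\gamma\rceil\leq3b$. So
(1) and Theorem \ref{main theorem} give cutoff with window $b$. If $k$ is
bounded, then $b$ is of order $1/\gamma$, and (1) is necessary by Corollary
\ref{necessity}.
\end{proof}

\begin{Corollary}\label{lattice invariance}
For hyperplane walks of bounded range, the occurrence of cutoff depends only
on the numbers $\lambda_H$. It is unaffected if the steps are replaced by
other faces with the same supports.
\end{Corollary}

\subsection{Steps Built from Independent Choices}

A step of large range may be absorbed slowly and yet be retained for only a
short time. The following result covers one such situation.

\begin{Proposition}\label{independent choices}
Suppose that a step is a function of independent random variables
$\xi_1,\ldots,\xi_m$ with finitely many values, and that its sign on $H$
depends only on the $\xi_j$ with $j$ in a set $N(H)$. Suppose that each $j$
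lies in at most $\Delta$ of these sets. Then
$\eta_s\leq\Delta(1-\gamma)^s$, and the walks have cutoff whenever
$\gamma\,\tmix/\log(2\Delta)\to\infty$.
\end{Proposition}
\begin{proof}
Let $R$ be the union of the sets $N(H)$ over the hyperplanes containing
$Y_s$. Then $\Prob(j\in R)\leq\Delta(1-\gamma)^s$ for each $j$. Let $K_j$ be
the identity map if $j\in R$ and a constant map otherwise. These maps
satisfy the hypothesis of Lemma \ref{tensorization}, for the laws of the
$\xi_j$, with $\eta=\Delta(1-\gamma)^s$.

Given $Y_s$, the product of $Y_s$ with a step made from
$(\xi_1,\ldots,\xi_m)$ is a function of $(K_1\xi_1,\ldots,K_m\xi_m)$. Lift
$\nu\ll w$ to the space of the $\xi_j$, and apply data processing and Lemma
\ref{tensorization}. This gives the bound on $\eta_s$. The last assertion
follows from Corollary \ref{retention criterion}.
\end{proof}

\subsection{Two Walks with the Same Eigenvalues}

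Without a bound on the range, Corollary \ref{lattice invariance} is false.

\begin{Proposition}\label{same eigenvalues}
There are two sequences of walks on the Boolean arrangements in
$\mathbb R^N$, with the same eigenvalues and with $\gamma=1/2$, such that
the first has cutoff and the second does not. Both have mixing time of order
$\log N$.
\end{Proposition}
\begin{proof}
Put $\ell=\log_2N$. In both walks a step acts on a uniformly random subset
of the coordinates. In the first walk it sets them to $+1$. In the second
walk the step is \emph{noisy} with probability $1/\ell$, independently of
the subset. A noisy step gives these coordinates independent fair signs, and
any other step sets them to $+1$. The supports have the same law, so the
eigenvalues agree. For the first walk $d(t)=1-(1-2^{-t})^N$, and there is
cutoff at $\ell$. For the second, $d(t)\leq N2^{-t}$.

For the second walk, condition on the set of indices $j$ for which $x_j$ is
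noisy, and let $J$ be the least of them. The coordinates of the limit of
$Y_t$ are then independent. Each is negative with probability
$$
 p=\sum_{j\text{ noisy}}2^{-j-1},\qquad 2^{-J-1}\leq p\leq2^{-J}.
$$
The coordinates of $Y_tc$ are also independent, and each is negative with a
probability within $2^{-t}$ of $p$. So the relative entropy of the
conditional law of $Y_tc$ with respect to that of the limit is at most
$N4^{-t}/(p(1-p))$. If $t=\lceil0.6\ell\rceil$ and $J\leq0.1\ell$, this is
at most $4N^{-0.1}$. Hence
$$
 d(\lceil0.6\ell\rceil)\leq\Prob(J>0.1\ell)+o(1)=e^{-0.1}+o(1).
$$

Now let $t=\lfloor0.9\ell\rfloor$ and $m=N2^{-t}$, and let $c$ be the all
negative chamber. If $J>t$, then the number of negative coordinates of
$Y_tc$ is binomial with mean $m$. It lies in $[m/2,2m]$ with probability
$1-o(1)$. For the limit chamber, the conditional mean $Np$ of this number is
at least $8m$ if $J\leq t-4$ and at most $m/16$ if $J\geq t+4$. Since
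$\Prob(|J-t|<4)\to0$, the number lies in $[m/2,2m]$ with probability $o(1)$.
Hence
$$
 d(\lfloor0.9\ell\rfloor)\geq\Prob(J>t)-o(1)=e^{-0.9}-o(1).
$$
The two displayed bounds rule out cutoff. As $e^{-0.9}>1/4$, the second also
shows that $\tmix$ is of order $\ell$.
\end{proof}

In this example $k=N$. So the factor $\log(2k)$ in Theorem \ref{bounded
range} cannot be replaced by a function of smaller order. Note also that in
both walks the first time at which $Y_t$ is a chamber is concentrated at
$\ell$.

\section{Examples}
\label{section: examples}

\subsection{Edge Flipping}

Let $G$ be a graph without isolated vertices. A step of \emph{edge flipping}
\cite{ChungGraham2012} chooses a uniformly random edge and colours both of
its ends red with some probability $p$, and blue otherwise. This is a walk
of range $2$ on a Boolean arrangement. Cutoff was proved for the complete
graph in \cite{DIO2023}.

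\begin{Corollary}
Edge flipping on a sequence of graphs has cutoff if and only if, for every
$C>0$,
$$
 \sum_v\exp\Big(-C\,\frac{\deg(v)}{\min_u\deg(u)}\Big)\to\infty.
$$
In particular, it has cutoff with window $n$ on every sequence of regular
graphs with $n\to\infty$ vertices.
\end{Corollary}
\begin{proof}
The number $\gamma_v$ is $\deg(v)$ divided by the number of edges. Since
$\sum_v\gamma_v=2$, at most three vertices have $\gamma_v>1/2$. The others
satisfy $e^{-2\gamma_v}\leq\lambda_v\leq e^{-\gamma_v}$. So the stated
condition is condition (2) of Theorem \ref{bounded range}. For a regular
graph $\gamma=2/n$.
\end{proof}

The same theorem applies if a step colours the closed neighbourhood of a
uniformly random vertex, as in \cite{AthanasiadisDiaconis2010}. On a regular
graph with $n$ vertices, $\gamma_v=k/n$ for all $v$. If $k\leq n/2$, then
the sum in condition (2) is at least $n(2k)^{-2C}$. So there is cutoff
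whenever the degree is $n^{o(1)}$.

\subsection{Acyclic Orientations}

Let $G$ be a graph with $n$ vertices and at least one edge. Choose a
uniformly random vertex and direct all the edges at that vertex away from
it. This is a walk on the graphic arrangement of $G$, studied in
\cite{AthanasiadisDiaconis2010}. For the complete graph it is the random to
top shuffle.

\begin{Corollary}
This walk has cutoff if and only if the size $M$ of a largest matching of
$G$ tends to infinity. In that case $n$ is a window.
\end{Corollary}
\begin{proof}
Here $\gamma_H=2/n$ for each edge, and $\tau\leq n$ by Corollary
\ref{uniform weights}. Recording only the edges of a largest matching gives
a hyperplane walk of range $1$, and this does not increase the distance from
stationarity. By Lemma \ref{mixing bounds},
$$d(t)\geq1-\frac{64}{M(1-2/n)^{2t}}\qquad(n>2).$$
If $M\to\infty$, then $\tmix/n\to\infty$, and Theorem \ref{main theorem}
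applies.

The $2M$ matched vertices meet every edge, so $d(t)\leq2M(1-1/n)^t$. If $M$
is bounded along a subsequence, then so is $\gamma\,\tmix$, and there is no
cutoff by Corollary \ref{necessity}.
\end{proof}

\subsection{Libraries with Multiple Requests}

Consider a walk on the braid arrangement for $n$ books, with arbitrary
weights. Suppose that each step has a designated block containing all but at
most $h$ of the books. Say that the books outside this block are
\emph{requested}. They may be placed in any groups before or after the other
books. The Tsetlin library is an example with $h=1$. Let $r_1\leq r_2$ be
the two smallest of the $n$ request probabilities, and suppose that
$r_1>0$.

\begin{Corollary}
With $\rho=\min(\gamma,r_1)$, the absorption time is $O(\log(2h)/\rho)$. If
$h$ and $r_2/r_1$ are bounded, then there is cutoff if and only if
$\gamma\,\tmix\to\infty$.
\end{Corollary}
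\begin{proof}
A step is absorbed once each of the books that it requests is alone in its
block. A given book is requested in the first $s$ steps except with
probability at most $e^{-\rho s}$. Its block then contains at most $h-1$
other books, and each of these stays with it for $s$ further steps with
probability at most $e^{-\gamma s}$. Hence $\delta_{2s}\leq h^2e^{-\rho s}$.

Two books are separated by a step only if one of them is requested, so
$\gamma\leq r_1+r_2$. Under the stated hypotheses it follows that
$\tau=O(1/\gamma)$. Apply Theorem \ref{main theorem} and Corollary
\ref{necessity}.
\end{proof}

\subsection{Riffle Shuffles with Biased Cards}

Fix $\theta\in(0,1/2]$, and give each card $v$ its own probability
$p_v\in[\theta,1-\theta]$. In one step each card is marked independently
with its probability, and the marked cards are moved to the top with their
order preserved. Given a graph $G$ on the cards, observe only the relative
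order of the pairs that are edges of $G$. The result is a walk on the
graphic arrangement of $G$.

\begin{Corollary}
If $G$ has $m\to\infty$ edges and maximum degree $\Delta=m^{o(1)}$, then
this walk has cutoff, for every choice of the $p_v$.
\end{Corollary}
\begin{proof}
Put $\beta=2\theta(1-\theta)$. Then $\beta\leq\lambda_H\leq1-\beta$ for each
edge. Choose a matching with $M\geq m/(2\Delta)$ edges. The signs on these
edges evolve independently, so the sum of $\sigma_H(c)\sigma_H$ over the
matching has variance at most $M$ under $P^t(\pm c,\cdot)$ and under $\pi$.
Its means under $P^t(c,\cdot)$ and $P^t(-c,\cdot)$ differ by at least
$2M\beta^t$. As in Lemma \ref{mixing bounds}, Chebyshev's inequality gives
$d(t)\geq1-8/(M\beta^{2t})$. So $\tmix$ is at least a constant times $\log
m$. Apply Proposition \ref{independent choices}, with the marks as the
independent variables.
\end{proof}

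\section{Future Directions}

The cutoff time itself remains to be found. For bounded range, Corollary
\ref{lattice invariance} shows that the eigenvalues decide whether cutoff
occurs, but they do not decide when. On the Boolean arrangement in $\mathbb
R^N$, resetting a uniformly random coordinate to $+1$ mixes at time $N\log
N$, while resetting it to a fair sign mixes at time $\frac12N\log N$. These
two measures differ by an element of the radical of the face semigroup
algebra. It would be interesting to express the cutoff time through the
quiver presentation of that algebra \cite{Saliola2009}.

Theorem \ref{window inequality} reduces cutoff to the retention of one step,
and only two ways of bounding the retention have been used here. Any step
distribution that satisfies an approximate version of the subadditivity of
entropy over coordinates should give a third, by the argument of Proposition
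\ref{independent choices}.

For the riffle shuffle of a full deck, the mark given to a card is retained
for a positive fraction of the mixing time, so the present method does not
apply. Cutoff is known there when the cards are treated alike
\cite{BayerDiaconis1992, Sellke2022, SSW2025}. A natural next problem is to
remove the bound on the degree in the last example of Section \ref{section:
examples}.

\end{document}
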